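\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\kk}{\mathbf k}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\HH}{\mathcal H}
\newcommand{\sym}{\mathfrak S}
\newcommand{\lie}{\mathcal Lie}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\ch}{ch}

\title[Partitions weighted by a monoid]{On the (co)homology of posets of partitions weighted by an arbitrary monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
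Gonz\'alez D'Le\'on and Wachs proved that the poset of weighted partitions is EL-shellable, and identified the cohomology of its maximal intervals with the multilinear component of the free Lie algebra with two compatible brackets. Their weights form the monoid $\NN^2$. We allow any graded cancellative commutative monoid $M$, with no Koszul hypothesis, so that homology can occur in many dimensions. We determine the homotopy type of the maximal intervals and show that they inherit shellability from $M$. Over any field, we present their entire cohomology by brackets indexed by $\Ext_{\kk[M]}(\kk,\kk)$ and give a basis. We also compute the $\sym_n$-character in each dimension. The topological results are proved for semimodular lattices with suitable building sets, and for the Cohen-Macaulay property we find the exact condition on the building set.
\end{abstract}

\maketitle
\tableofcontents

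\section{Introduction}

Two classical facts about the lattice $\Pi_n$ of partitions of $[n]$ underlie this paper. It is EL-shellable \cite{Bj}, so that its proper part is homotopy equivalent to a wedge of spheres, and its top cohomology is the multilinear component of the free Lie algebra, twisted by the sign representation (see \cite{Wa}). Gonz\'alez D'Le\'on and Wachs \cite{GW} extended both facts to the poset $\Pi_n^w$ of weighted partitions, whose cohomology gives the free Lie algebra with two compatible brackets.

We study what happens when the weights are arbitrary. Throughout, $\kk$ is a field and $M$ is a \emph{graded monoid}: a cancellative commutative monoid with a homomorphism $\deg:M\to\NN$ that has finite fibers and vanishes only at $0$. Order $M$ by letting $a\le b$ if $b-a\in M$. An element of $\Pi_n^M$ is a partition of $[n]$ in which each block $B$ has a weight in $M$ of degree $|B|-1$. We put $\alpha\le\beta$ if $\alpha$ refines $\beta$ and the weight of each block of $\beta$ is at least the sum of the weights of the blocks of $\alpha$ inside it. The one-block partition of weight $m$ is written $[n]^m$. Then $\Pi_n^{\NN}=\Pi_n$ and $\Pi_n^{\NN^2}=\Pi_n^w$.

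Several other cases are known. Gonz\'alez D'Le\'on \cite{Go} treated $M=\NN^k$, obtaining EL-shellability, the isomorphism for $k$ compatible brackets, and the character. Gonz\'alez D'Le\'on and Wachs \cite{GW2} extended the EL-labeling to $\NN^k$-weighted bond posets of chordal graphs. One generator of degree $d$ gives the Lie $(d+1)$-algebras of Hanlon and Wachs \cite{HW}. Dotsenko and Khoroshkin \cite{DK} proved that the operad attached to a Koszul commutative algebra is Koszul. By a theorem of Vallette \cite{Va}, this gives Cohen-Macaulayness and the top cohomology whenever $\kk[M]$ is Koszul. In all these cases each interval has homology in one dimension only. Our first result needs no assumption on $M$.

An \emph{increasing plane tree} on $[n]$ is a rooted tree in which each node is smaller than its children and the children of each node are listed in some order. Its \emph{runs} are the maximal increasing segments of these lists. Let $E=\Ext_{\kk[M]}(\kk,\kk)$. This is a cocommutative Hopf algebra, and its component of weight $a\neq0$ and cohomological degree $i$ is $E_a^i=\tilde H^{i-2}((0,a))$; see \cite{LS,PRS}. In Section~\ref{sec:lie} we define algebras with one bracket for each element of $E$. We write $\lie_M(n)$ for the multilinear component of the free such algebra on $n$ generators.

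\begin{theorem}\label{thm:main}
Let $M$ be any graded monoid, let $n\ge2$, and let $m\in M$ have degree $n-1$.
\begin{enumerate}
\item There is a homotopy equivalence
\[
(\hat0,[n]^m)\simeq\bigvee_T\ \bigvee_{m_0+\dots+m_l=m}\Sigma^l\big((0,m_0)*\dots*(0,m_l)\big),
\]
where $T$ ranges over the increasing plane trees on $[n]$, the runs of $T$ are numbered $0,\dots,l$, and $\deg m_i$ is the size of run $i$.
\item The interval $[\hat0,[n]^m]$ is Cohen-Macaulay over $\kk$ if and only if $[0,m]$ is. It is shellable if $[0,m]$ is. When $M$ is generated in degree $1$, it is EL-shellable if $[0,m]$ is.
\item For every $i$ there is an explicit $\sym_n$-module isomorphism
\[
\lie_M(n)^i_m\simeq\tilde H^{i-2}((\hat0,[n]^m);\kk).
\]
\end{enumerate}
\end{theorem}

Here $*$ is the join and $\Sigma$ is the suspension. A wedge means an iterated one-point union at suitable points; the choice matters only if a summand is disconnected. For $M=\NN^k$, part (1) is a topological form of the expansion in elementary symmetric functions found in \cite{Go}. For $M=\NN^2$, part (3) is the isomorphism of \cite{GW}, the sign twist being absorbed by a shift of grading (Remark~\ref{rem:free}). We also obtain a basis (Theorem~\ref{thm:iso}) and, in characteristic $0$, the character of each cohomology group (Corollary~\ref{cor:char}).

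Most of our proofs apply to a semimodular lattice $L$ with a building set $\G$, whose elements play the role of blocks. We define the weighted poset $L^Q$, with total weights in an order ideal $Q$ of $M$, in Section~\ref{sec:basic}. Call $\G$ \emph{accessible} if each of its elements covers, in $L$, an element of $\G\cup\{\hat0\}$.

\begin{theorem}\label{thm:iff}
Let $\G$ be a building set of a finite upper semimodular lattice. The following are equivalent.
\begin{enumerate}
\item $\G$ is accessible.
\item For every $M$ and $g\in\G$, the Whitney cohomology $W_g$ defined in Section~\ref{sec:whitney} is a free $E$-module.
\item For every $M$ and $g\in\G$, and every Cohen-Macaulay order ideal $Q$ of $M$ whose degrees are at most the rank of $g$, the poset $[\hat0,g]^Q$ is Cohen-Macaulay.
\end{enumerate}
\end{theorem}

Section~\ref{sec:basic} contains the definitions and a smaller model for the order complex. Shellability and homotopy type are treated in Section~\ref{sec:homotopy}. In Section~\ref{sec:whitney} we prove Theorem~\ref{thm:iff} and compute Betti numbers and characters. The isomorphism and the basis are given in Section~\ref{sec:lie}.

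\section{Basic properties}\label{sec:basic}

\subsection{Weighted lattices}
Let $L$ be a finite upper semimodular lattice with rank function $\rho$ and rank $r\ge1$. Given $\G\subseteq L\setminus\{\hat0\}$, the \emph{factors} of $x\in L$ are the maximal elements of $\G$ weakly below $x$. Following Feichtner and Kozlov \cite{FK}, we call $\G$ a \emph{building set} if for each $x$ the join map $\prod_f[\hat0,f]\to[\hat0,x]$, where $f$ ranges over the factors of $x$, is an isomorphism. Then $\G$ contains all atoms, and each element of $\G$ below $x$ lies below exactly one factor of $x$. Also, $g\vee g'\in\G$ whenever $g,g'\in\G$ and $g\wedge g'\ne\hat0$. We assume $\hat1\in\G$.

We call $\G$ \emph{saturated} if every cover relation of the poset $\G\cup\{\hat0\}$ is a cover relation of $L$. Saturated building sets are accessible. The partitions with exactly one nonsingleton block form a saturated building set of $\Pi_n$, and likewise of the bond lattice of any connected graph. Another example is $L\setminus\{\hat0\}$.

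An element $\alpha$ of $L^M$ \emph{over} $x\in L$ assigns to each factor $f$ of $x$ a weight $w_\alpha(f)\in M$ of degree $\rho(f)$. If $\beta$ lies over $y$, then $\alpha\le\beta$ means that $x\le y$ and
\[
\sum_{f\le g}w_\alpha(f)\le w_\beta(g)\quad\text{for every factor $g$ of $y$},
\]
the sum being over factors of $x$. The element over $g\in\G$ with weight $a$ is written $g^a$. The \emph{total weight} $w(\alpha)=\sum_fw_\alpha(f)$ defines a strictly order preserving map $w:L^M\to M$.

From now on $Q$ is a nonempty order ideal of $M$ whose elements have degree at most $r$, and $L^Q=w^{-1}(Q)$. Suitable choices of $Q$ give all of $L^M$, the interval $[\hat0,\hat1^m]$, and the half-open interval $[\hat0,\hat1^m)$. For $\G=L\setminus\{\hat0\}$, the poset $L^Q$ is a Segre product in the sense of Bj\"orner and Welker \cite{BWe}, who proved that such products preserve Cohen-Macaulayness.

\begin{proposition}\label{prop:intervals}
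Let $\alpha\in L^Q$ lie over $x$.
\begin{enumerate}
\item $[\hat0,\alpha]\cong\prod_f[\hat0,f^{w_\alpha(f)}]$, where $f$ ranges over the factors of $x$.
\item If $x\ne\hat1$, then $\{x\vee g:g\in\G,\ g\not\le x\}$ is a building set of $[x,\hat1]$, which is accessible if $\G$ is. Moreover $L^Q_{\ge\alpha}\cong[x,\hat1]^{Q'}$, where $Q'=\{a:w(\alpha)+a\in Q\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is immediate. For $y\ge x$, the decomposition of $[\hat0,y]$ gives $[x,y]\cong\prod_g[x,x\vee g]$, over the factors $g\not\le x$ of $y$. So we have a building set, and these $x\vee g$ are the new factors of $y$. Accessibility is inherited because joining with $x$ takes a cover to a cover or an equality. The isomorphism gives $x\vee g$ the weight $w_\beta(g)-\sum_{f\le g}w_\alpha(f)$.
\end{proof}

\subsection{Weighted nested sets}
A subset $N$ of $\G$ is \emph{nested} if each antichain in $N$ is the set of factors of its join. Equivalently, $N$ is the set of all factors of the members of some chain of $L$ \cite[Proposition 2.8]{FK}. The nested sets form a simplicial complex $\N(L)$. Each of them is a forest whose roots are its maximal elements.

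Suppose each $g\in N$ is given a weight of degree $\rho(g)$. The \emph{increment} $\delta(g)$ is the weight of $g$ minus the sum of the weights of its children. Its degree is positive. Let $\N^Q$ be the simplicial complex whose vertices are the $g^a$ with $a\in Q$, and whose faces are the weighted nested sets whose increments lie in $M$ and have their sum in $Q$. Note that deleting a vertex from a face adds its increment to that of its parent, if it has one. The following is a weighted form of the subdivision of Feichtner and M\"uller \cite{FM}.

\begin{proposition}\label{prop:subdiv}
The order complex of $L^Q\setminus\{\hat0\}$ is a subdivision of $\N^Q$. A face $N$ is subdivided by the chains of nonempty order ideals of $N$, where an ideal stands for the element whose weighted factors are its maximal elements.
\end{proposition}

\begin{proof}
Let $N$ be the set of weighted factors occurring in a chain. Each of them occurs in consecutive members of the chain, with constant weight, and is then replaced by its parent in $N$, if it has one. Hence $N\in\N^Q$. Given barycentric coordinates on the chain, let $t_f$ be the sum of the coordinates of the members having $f$ as a factor. After rescaling, this defines a continuous map to $\N^Q$.

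To invert it, put $D(f)=\sum_{f'\ge f}t_{f'}$. For $s>0$, the nonempty ideals $\{f:D(f)\ge s\}$ form a chain. Give each of them the length of the interval of values of $s$ that produce it, and rescale. Since $f$ is maximal in the ideal exactly when $D(f)-t_f<s\le D(f)$, the two maps are inverse.
\end{proof}

\section{Homotopy type of the weighted posets}\label{sec:homotopy}

In this section $\G$ is saturated.

\subsection{EL-shellability}
An edge labeling of a bounded pure poset, with values in a poset, is an \emph{EL-labeling} if each interval has a unique maximal chain with strictly increasing labels, and this chain is lexicographically first. Given uniqueness, the last condition holds exactly when the first label of the increasing chain of each interval is smaller than the labels of the other edges at the bottom of that interval (cf.\ \cite[Proposition 2.5]{Bj}). Let $\widehat P$ be $P$ with a new maximum $\top$. As in \cite{GW}, our labels lie in an ordinal sum of direct products.

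\begin{theorem}\label{thm:EL}
Suppose that $M$ is generated in degree $1$ and that the maximal elements of $Q$ have degree $r$. If $\widehat Q$ is EL-shellable, then so is $\widehat{L^Q}$.
\end{theorem}

\begin{proof}
Order the atoms of $L$, and let $v(g)$ be the first atom below $g\in\G$. Order $\G$ totally, first by $v(g)$ and then by rank, breaking ties arbitrarily. For $x<y$ in $L$, let $\lambda(x,y)$ be the first $g\in\G$ with $g\le y$ and $g\not\le x$.

If this $g$ is not an atom, then by saturation it covers some $g'\in\G$ with $g'\ge v(g)$. This $g'$ precedes $g$, so $g'\le x$. In all cases, therefore, $x\vee g$ covers $x$. Every maximal chain of $[x,y]$ has distinct $\lambda$-labels, and the smallest is $g$. It follows that $[x,y]$ has a unique $\lambda$-increasing maximal chain, obtained by passing to $x\vee g$ and repeating.

Let $f_1,\dots,f_p$ be the factors of $y$ not below $x$, ordered by $v(f_i)$. Since $g$ lies below some $f_i$ and comes no later than $f_1$, we have $v(g)=v(f_1)$ and $g\le f_1$. So the increasing chain first climbs to $x\vee f_1$ using labels with $v=v(f_1)$, then to $x\vee f_1\vee f_2$ using labels with $v=v(f_2)$, and so on.

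Now let $\alpha<\beta$ lie over $x<y$. Put $b_0=w(\alpha)$ and
\[
b_i=b_{i-1}+w_\beta(f_i)-\sum_{f\le f_i}w_\alpha(f).
\]
Each step of the increasing chain creates exactly one new factor. So its lifts to $[\alpha,\beta]$ correspond bijectively, under $w$, to the maximal chains of $[b_0,b_p]$ through all the $b_i$. In particular, covers in $L^Q$ lie over covers in $L$.

Let $\mu$ be an EL-labeling of $\widehat Q$ with values in $\Lambda$. Replace the label $u$ of an edge starting in degree $d$ by $(u,-d)$, ordered lexicographically. In this way we may assume that the labels along each chain are distinct. For each atom $v$, give $\Gamma_v=\{g:v(g)=v\}\times\Lambda$ the product order; for the first atom, adjoin a largest element $\infty$ to the first factor. Label $\widehat{L^Q}$ by the ordinal sum of the $\Gamma_v$ as follows:
\[
(\alpha\lessdot\beta)\mapsto\big(\lambda(x,y),\mu(w(\alpha),w(\beta))\big),\qquad
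(\hat1^m\lessdot\top)\mapsto\big(\infty,\mu(m,\top)\big).
\]
A maximal chain of $[\alpha,\beta]$ is increasing exactly when it lifts the $\lambda$-increasing chain and its image in each $[b_{i-1},b_i]$ is $\mu$-increasing. There is exactly one such chain.

Let $(g,u)$ be its first label, and let $(g',u')$ label another edge $\alpha\lessdot\alpha'\le\beta$. Then $g'$ comes no earlier than $g$. If $v(g')\neq v(g)$, the second label lies in a later summand. Otherwise $g'\le f_1$, so $w(\alpha')\le b_1$ and $u'\ge u$. The labels are distinct, since $g'=g$ and $u'=u$ would determine both the underlying element and the total weight of $\alpha'$.

The same argument applies to $[\alpha,\top]$. Here $p=1$, $f_1=\hat1$, and the lifts correspond to all maximal chains of $[w(\alpha),\top]$.
\end{proof}

Let $M=\NN^k$ and let $Q$ contain all elements of degree at most $r$. Label the edge that adds the $j$th generator to $a$ by $(j,\deg a)$, and the top edges by $(1,r)$. With the lexicographic order this is an EL-labeling of $\widehat Q$. So Theorem~\ref{thm:EL} contains the EL-shellability theorems of \cite{GW,Go}.

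\subsection{A shelling of the nested set complex}
We view a \emph{shelling} as a partition of a complex into Boolean intervals $[R(F),F]$, one for each facet $F$, ordered so that every initial union is a subcomplex \cite{BW}. Purity is not required. Shellings of $\N(L)$ are known for $\Pi_n$ \cite{TZ} and for geometric lattices \cite{BDNPP}. We need one with an additional property. The use of a distinguished path in a tree, and of combs, has operadic precedents in \cite{Kh,Do}.

\begin{lemma}\label{lem:runs}
All facets of $\N(L)$ have $r$ elements. There is a shelling in which $\hat1\notin R(F)$, and every element of $F$ has at most one child outside $R(F)$, for each facet $F$.
\end{lemma}

\begin{proof}
We use induction on $r$. Choose a nonempty set $A$ of atoms whose pairwise joins lie in $\G$; a single atom will do. Let $S$ consist of the elements of $\G$ weakly above some atom of $A$. Then $S$ is closed under joins. So a nested set meets $S$ in a chain, and each $y\in L$ has at most one factor $s(y)$ in $S$.

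For $x\in L$ with no factor in $S$, put $T_x=\{x\vee g:g\in S\}$. If $y\in T_x$, then $y=x\vee s(y)$, and the other factors of $y$ are factors of $x$. The set $T_x\cup\{x\}$ is closed under joins. Its covers are covers in $L$, as one sees by joining $x$ with saturated chains of $S\cup\{\hat0\}$. It is therefore an upper semimodular lattice of rank $r-\rho(x)$, and so $T_x$ is shellable \cite{Bj}.

For a nested set $N$, let $x(N)$ be the join of $N\setminus S$. The nested sets with $x(N)=x$ are exactly the sets
\[
\bigcup_fN_f\ \cup\ \{s(y):y\in C\},
\]
where $f$ ranges over the factors of $x$, $f\in N_f\in\N([\hat0,f])$, and $C$ is a chain of $T_x$. Indeed, such a set consists of the factors along a chain that ends at $x$ and continues with $C$. Conversely, let $x(N)=x$ and $g\in N\cap S$. Then $g$ and the factors of $x$ not below $g$ form an antichain in $N$, so $g=s(x\vee g)$.

Order the elements $x$ by a linear extension of $L$. For each $x$, take the lexicographic product of a shelling of $T_x$ and the shellings of the $\N([\hat0,f])$ given by induction. Since $x(N)$ is monotone in $N$, this shells $\N(L)$. The facets have $\rho(x)+(r-\rho(x))$ elements, and the facet built from $C$ and the $F_f$ has
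\[
R(F)=\bigcup_f\big(R(F_f)\cup\{f\}\big)\ \cup\ s(R(C)).
\]
This set omits $\hat1$, which is a cone point of $T_x$. An element of $S$ has at most one child in $S$, and its other children are factors of $x$. The remaining elements are covered by induction.
\end{proof}

Fix such a shelling. In the tree $F$, cut the edge from each element of $R(F)$ to its parent. What remains is a union of chains, which we call the \emph{runs} of $F$. Number them $0,\dots,l$, where $l=|R(F)|$ and run $0$ contains $\hat1$.

\begin{remark}\label{rem:trees}
For $\Pi_n$, let $A$ consist of the pairs containing the least letter. Then $T_x\cup\{x\}$ is the Boolean lattice on the other blocks of $x$. Name these blocks by their least letters and shell $T_x$ lexicographically, so that $R(C)$ records descents. Recursively, the facets correspond to increasing plane trees, and the two notions of run agree.
\end{remark}

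\subsection{Topological consequences}

\begin{theorem}\label{thm:wedge}
For all $M$ and $Q$,
\[
L^Q\setminus\{\hat0\}\simeq\bigvee_F\ \bigvee_{(m_1,\dots,m_l)}\Sigma^l\big((0,m_1)*\dots*(0,m_l)*Q_{>b}\big),
\]
where $F$ ranges over the facets of $\N(L)$, $\deg m_i$ is the size of run $i$ of $F$, and $b=m_1+\dots+m_l$ lies in $Q$.
\end{theorem}

Taking $Q=[0,m)$ and $m_0=m-b$ gives Theorem~\ref{thm:main}(1), by Remark~\ref{rem:trees}. The proof uses the following lemma.

\begin{lemma}\label{lem:split}
Let $\Delta'\subset\Delta''\subseteq\Delta$ be finite simplicial complexes such that $\Delta''\setminus\Delta'$ is the set of faces of $\Delta''$ containing a nonempty face $c$. Suppose that $\Delta'$ is a retract of $\Delta$ and that $K=\lk_{\Delta''}c$ is a retract of $\lk_\Delta c$. Then $\Delta''\simeq\Delta'\vee\Sigma^{|c|}K$, and $\Delta''$ is a retract of $\Delta$.
\end{lemma}

\begin{proof}
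The closed star of $c$ in $\Delta$ is a cone over $Z=\partial c*\lk_\Delta c$. We obtain $\Delta''$ from $\Delta'$ by attaching the subcone over $Z'=\partial c*K$. Let $\pi:\Delta\to\Delta'$ and $p:Z\to Z'$ be retractions. Applying $\pi$ to the subcone shows that the attaching map is null-homotopic. This proves the first claim.

For $z\in Z$, let $\gamma_z$ be the ray from $z$ to the apex. Define $\pi':\Delta\to\Delta''$ to be $\pi$ outside the open star. On $\gamma_z$, let it traverse $\pi\gamma_z$, then $\pi\gamma_{p(z)}$ backwards, then $\gamma_{p(z)}$. For $z\in Z'$ the first two paths cancel, so the restriction of $\pi'$ to $\Delta''$ is homotopic to the identity. The homotopy extension property now gives a retraction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wedge}]
By Proposition~\ref{prop:subdiv} we may work with $\N^Q$. Consider the pairs $(F,c)$, where $c$ is a face of $\N^Q$ with underlying set $R(F)$. Order them compatibly with the shelling. At stage $(F,c)$, add the faces that contain $c$ and whose underlying set lies in $F$. This filters $\N^Q$ by subcomplexes. Let $K$ be the link of $c$ at the end of this stage.

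Since $|F|=r$, each element of $F$ has rank one more than the sum of the ranks of its children. So the faces $c$ correspond, through their increments, to the sequences $(m_1,\dots,m_l)$ in the theorem. In a face added at stage $(F,c)$, the increments along run $i\ge1$ add up to $m_i$. Their proper partial sums, taken from the bottom, form a chain of $(0,m_i)$, and the degrees of these sums are the positions in the run of the vertices present. Likewise, the partial sums along run $0$, added to $b$, form a chain of $Q_{>b}$. All chains arise, since run $0$ has $r-\deg b$ elements. Hence
\begin{equation}\label{eq:K}
K\cong(0,m_1)*\dots*(0,m_l)*Q_{>b}.
\end{equation}

We next retract the link of $c$ in $\N^Q$ onto $K$. Take a point of a face $N$ of this link, with coordinates $t_f$, and compute increments in $c\cup N$. For $i\ge1$, let $N_i$ consist of the $f\in N$ for which the least element of $c$ above $f$ is the top of run $i$. Let $N_0$ consist of the remaining elements. Put
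\[
D(f)=\sum_{f'\in N_i,\ f'\ge f}t_{f'}\quad(f\in N_i),\qquad
a_i(s)=\sum_{f\in N_i,\ D(f)\ge s}\delta(f)\quad(s>0).
\]
For $i\ge1$, the nonzero values of $a_i$ form a chain of $(0,m_i)$. Those of $a_0$, added to $b$, form a chain of $Q_{>b}$. Give each value the length of the interval on which it is attained, and rescale to total length $1$. By \eqref{eq:K} this is a point of $K$, and it depends continuously on the $t_f$.

If $t_f=0$ with $f\in N_i$, then either $D(f)=0$, or $f$ has a parent in $N_i$ with the same value of $D$. In both cases deleting $f$ leaves $a_i$ unchanged. So the map is well defined on the whole link. It is the identity on $K$.

At the first stage $c$ is empty, and we have just shown that this stage is a retract of $\N^Q$. Now apply Lemma~\ref{lem:split} at each later stage.
\end{proof}

For example, let $M=\{0,2,3,4,\dots\}$ with $\deg a=a$, and let $n=7$. The run sizes $(6)$, $(3,3)$ and $(2,2,2)$ occur for $1$, $34$ and $225$ trees, and all other summands are contractible. So $(\hat0,[7]^6)$ has reduced Betti numbers $35$ and $225$ in dimensions $0$ and $1$.

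\begin{theorem}\label{thm:shell}
If $Q$ is shellable, then so is $L^Q$.
\end{theorem}

\begin{proof}
The complex \eqref{eq:K} is the link in $Q$ of the chain $0<m_1<m_1+m_2<\dots<b$, so it is shellable \cite{BW}. The union of $c$ with a facet of $K$ has irreducible increments whose sum is maximal in $Q$, so it is a facet of $\N^Q$. Shelling the stages one after another therefore shells $\N^Q$.

For each facet $X$ of $\N^Q$, adjoin a common parent $\star$ to the roots of $X$. Label the resulting tree by distinct integers so that a vertex has a larger label than its parent exactly when it lies in $R(X)$. By Proposition~\ref{prop:subdiv}, a maximal chain $\alpha_1<\dots<\alpha_p$ of $L^Q\setminus\{\hat0\}$ is given by a facet $X$ and a linear extension $f_1,\dots,f_p,f_{p+1}=\star$. Order these chains first by $X$ and then lexicographically by labels. We claim that a subchain lies in an earlier maximal chain exactly when it omits some $\alpha_j$ with $j$ a descent of the label word.

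Let $j$ be a descent. If $f_j$ and $f_{j+1}$ are incomparable, exchanging them gives an earlier chain that differs only in $\alpha_j$. Otherwise $f_{j+1}$ is the parent of $f_j$, and $f_j\in R(X)$. Omitting $\alpha_j$ then leaves a chain carried by $X\setminus\{f_j\}$, which lies in an earlier facet.

Conversely, suppose a subchain contains $\alpha_j$ for all descents $j$. A descent occurs between each $f\in R(X)$ and its parent, so each such $f$ is a factor of a member of the subchain. Thus no earlier facet carries it. Among the linear extensions of $X$ through these $\alpha_j$, the given one is first, because it increases between descents.
\end{proof}

\section{Whitney cohomology}\label{sec:whitney}

\subsection{The module structure}
For a bounded poset $P$, let $C(P)$ be the cochain complex over $\kk$ with basis the chains $\hat0=x_0<\dots<x_i=\hat1$ in cohomological degree $i$. The differential inserts an element in position $j$ with sign $(-1)^j$. Its cohomology $\HH^i(P)$ is $\tilde H^{i-2}((\hat0,\hat1))$; for a one-point poset it is $\kk$ in degree $0$. We write $|u|$ for the cohomological degree of $u$. The unqualified word \emph{degree} refers to $\deg$ of the weight.

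We use three standard operations, which are discussed in detail by Delcroix-Oger and Dupont \cite{DD}:
\begin{itemize}
\item concatenation $\HH([x,y])\otimes\HH([y,z])\to\HH([x,z])$, written $u\cdot v$;
\item the K\"unneth isomorphism $\HH(P)\otimes\HH(P')\to\HH(P\times P')$, written $u\times u'$, which is natural, associative and graded commutative;
\item pullback $\varphi^*$ along a strictly order preserving map, which takes a chain to the sum of its preimages with given endpoints.
\end{itemize}
They satisfy
\begin{gather}
(u\times u')\cdot(v\times v')=(-1)^{|u'||v|}(u\cdot v)\times(u'\cdot v'),\label{eq:inter}\\
\varphi^*(u\cdot v)=\sum\varphi^*u\cdot\varphi^*v,\label{eq:pull}
\end{gather}
where the sum is over the preimages of the element at which $u$ and $v$ meet.

Since $[a,a+b]\cong[0,b]$, concatenation makes $\mathcal C=\bigoplus_{a\in M}C([0,a])$ a differential graded algebra. It is dual to the bar construction of $\kk[M]$, and its cohomology is $E$. The coproduct of $E$ is the sum of the pullbacks along the addition maps $[0,a]\times[0,b]\to[0,a+b]$.

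For $g\in\G\cup\{\hat0\}$, let $L_g^+$ be $[\hat0,g]$ with an infinite chain placed on top. Each new element is its own only factor. For a convex subset $U$ of $L_g^+$, put
\[
W(U)=\bigoplus_{\alpha\text{ over }U}\HH([\hat0,\alpha]),\qquad W_g=W(L_g^+).
\]
These spaces are graded by total weight. For $u\in\HH([\hat0,\alpha])$ and $e\in E_a$, let $ue$ be the sum of the classes $u\cdot w^*e\in\HH([\hat0,\beta])$ over all $\beta\ge\alpha$ that lie over $U$ and have total weight $w(\alpha)+a$. By \eqref{eq:pull}, this makes $W(U)$ a right $E$-module. Upper subsets of $U$ give submodules, and $W_{\hat0}=E$.

If $U$ is a product of convex subsets $U_f\subseteq[\hat0,f]$ over the factors $f$ of some element, then \eqref{eq:inter} gives
\begin{equation}\label{eq:tensor}
W(U)\cong\bigotimes_fW(U_f),
\end{equation}
with $E$ acting through its coproduct. Recall that over a Hopf algebra the tensor product of a free module with any module is free.

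\subsection{Freeness}

\begin{theorem}\label{thm:free}
Let $\G$ be accessible and $g\in\G$. Then $W_g\cong V\otimes E$ is a free $E$-module. We have $V_b=0$ for $\deg b\ge\rho(g)$, and
\[
V_b^i\cong\tilde H^{i-1}\big([\hat0,g]^{[0,b]}\setminus\{\hat0\}\big)\quad\text{for }\deg b\le\rho(g).
\]
\end{theorem}

For $z\le y$ in $L$, let $U(z,y)=\{x:x\vee z=y\}$ and $W(z,y)=W(U(z,y))$.

\begin{lemma}\label{lem:pieces}
Let $\G$ be accessible, $f\in\G$, and $z,f\le y$. Then the module $W(z\vee f,y)/W(z,y)$ has a filtration with quotients of the form $W(z\vee f',y')$, where $f'\in\G\cup\{\hat0\}$ and $y'\lessdot y$.
\end{lemma}

\begin{proof}
Choose $\hat0=f_0\lessdot f_1\lessdot\dots\lessdot f_p=f$ in $\G\cup\{\hat0\}$, with all covers taken in $L$. For $x\in U(z\vee f,y)\setminus U(z,y)$, let $j\ge1$ be least such that $x\vee z\vee f_j=y$. By semimodularity, $y'=x\vee z\vee f_{j-1}$ is covered by $y$. The elements $x$ giving the same pair $(j,y')$ form the set $U(z\vee f_{j-1},y')$. When $x$ increases, either $j$ decreases or the pair is unchanged. Ordering the pairs by $j$ gives the filtration.
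\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Write $\Tor_i(X)$ for $\Tor_i^E(X,\kk)$. We prove two statements together by induction on $s$.
\begin{itemize}
\item[$(A_s)$] The theorem holds for all $g$ of rank $s$.
\item[$(B_s)$] Let $\rho(y)=s$, and let $z\le y$ be a join of $k\ge1$ elements of $\G\cup\{\hat0\}$. Then for $i\ge k$, $\Tor_i(W(z,y))$ vanishes in degrees less than $s+k$.
\end{itemize}

\emph{Proof of $(A_s)$.} There is nothing to prove for $s=0$. In degrees less than $s$, the module $W_g$ agrees with its quotient $W(g,g)/W(\hat0,g)$. By Lemma~\ref{lem:pieces} and $(B_{s-1})$ with $k=1$, $\Tor_1(W_g)$ vanishes in these degrees. Let $V$ be a minimal graded space of generators of $W_g$ in these degrees. Then $V\otimes E\to W_g$ is bijective in degrees less than $s$.

To treat higher degrees, let $\mathcal W=\bigoplus_\alpha C([\hat0,\alpha])$ be the differential graded $\mathcal C$-module whose cohomology is $W_g$. Representing $V$ by cocycles gives a map $\theta:V\otimes\mathcal C\to\mathcal W$. Let $\xi_c\in\mathcal C$ be the chain $0<c$. For an $M$-graded differential $\mathcal C$-module $X$ and $b\in M$, let $T_b(X)=\bigoplus_{a\le b}X_a$, with differential
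\[
u\mapsto du-(-1)^{|u|}\sum_{0<c\le b-a}u\xi_c\qquad(u\in X_a).
\]
It contains $X_b$ as a subcomplex, and the quotient is filtered by the $X_a$ with $a<b$. Suppose that $\theta$ is a quasi-isomorphism in all weights $a<b$. By the five lemma, it is one in weight $b$ if and only if $T_b(\theta)$ is.

Now $T_b(\mathcal W)$ is the complex of chains starting at $\hat0$ in the poset $P_b=\{\alpha\in(L_g^+)^M:w(\alpha)\le b\}$. Its $i$th cohomology is $\tilde H^{i-1}(P_b\setminus\{\hat0\})$. In the same way $T_b(\mathcal C)$ is acyclic for $b\ne0$, so $T_b(V\otimes\mathcal C)$ has cohomology $V_b$. If $\deg b\ge s$, then $V_b=0$ and $P_b\setminus\{\hat0\}$ has a maximum, so both complexes are acyclic. By induction on $\deg b$, the map $\theta$ and all the $T_b(\theta)$ are quasi-isomorphisms. This proves $(A_s)$.

\emph{Proof of $(B_s)$.} Suppose first that $\hat0<z\wedge f<f$ for some factor $f$ of $y$. One of the $k$ given elements lies below $f$, so $z\vee f$ is also a join of $k$ elements of $\G\cup\{\hat0\}$. Consider the exact sequence
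\[
\Tor_{i+1}\big(W(z\vee f,y)/W(z,y)\big)\to\Tor_i(W(z,y))\to\Tor_i(W(z\vee f,y)).
\]
For $i\ge k$, the first term vanishes in degrees less than $s+k$, by Lemma~\ref{lem:pieces} and $(B_{s-1})$ with $k+1$ in place of $k$. So we may replace $z$ by $z\vee f$.

Repeating this, we may assume that $z$ is the join of at most $k$ factors of $y$. List them as $g_1,\dots,g_k$, adding copies of $\hat0$ if necessary, and let $x$ be the join of the other factors. By \eqref{eq:tensor},
\[
W(z,y)\cong W(\{x\})\otimes W([\hat0,g_1])\otimes\dots\otimes W([\hat0,g_k]).
\]
The kernel $K_j$ of $W_{g_j}\to W([\hat0,g_j])$ lies in degrees greater than $\rho(g_j)$, and we already know that $W_{g_j}$ is free. The tensor product of $W(\{x\})$ with the $k$ complexes $K_j\to W_{g_j}$ is a resolution of $W(z,y)$. Its terms in positions $0,\dots,k-1$ are free, since each summand has a free tensor factor. Its last term, in position $k$, lies in degrees at least $s+k$. This proves $(B_s)$.
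\end{proof}

The last step is an algebraic analog of the connectivity bound for collectively unavoidable complexes in \cite{JNPZ}.

\subsection{Betti numbers and characters}
Let $P_M=\sum_{a,i}(-q)^it^a\dim E_a^i$, where $t^at^b=t^{a+b}$. Write $1/P_M=c_0+c_1+\cdots$, where $c_d$ collects the terms with $\deg a=d$. For $x\in L$, let $B_x$ be the corresponding series of $W(\{x\})$. It is the product of the $B_f$ over the factors $f$ of $x$. Theorem~\ref{thm:free} lets us use Sundaram's Whitney homology method \cite{Su} although the posets need not be Cohen-Macaulay.

\begin{corollary}\label{cor:char}
If $\G$ is accessible, then the Betti numbers of the intervals $(\hat0,\alpha)$ of $L^M$ are determined by the recurrence
\[
\sum_{x\le g}c_{\rho(g)-\rho(x)}B_x=0\qquad(g\in\G).
\]
If $\kk$ has characteristic $0$, then the series of Frobenius characteristics
\[
G=\sum_{n\ge1}\ \sum_{\deg m=n-1}\ \sum_i(-q)^it^m\ch\HH^i([\hat0,[n]^m])
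\]
is determined by the plethystic equation $\sum_{k\ge1}c_{k-1}h_k[G]=p_1$, where $p_j[q]=q^j$ and $p_j[t^a]=t^{ja}$.
\end{corollary}

\begin{proof}
The series of $W_g$, divided by $P_M$, is the series of $V$. Its part of degree $\rho(g)$ vanishes, which is the recurrence.

For $\Pi_n$ with $n\ge2$, the action of $\sym_n$ commutes with that of $E$. In characteristic $0$ we may choose $V$ to be $\sym_n$-stable, so the same argument applies to characters. By the K\"unneth isomorphism, the partitions with $k$ blocks contribute the part of $h_k[G]$ of symmetric function degree $n$.
\end{proof}

\subsection{Cohen-Macaulayness}
A poset of length $\ell$ is Cohen-Macaulay over $\kk$ if the link of each chain $c$ has no reduced homology below dimension $\ell-|c|$. We use the following fiber theorem of Baclawski \cite{Ba}. If $\varphi:P\to Q$ is a rank preserving surjection of pure posets, and $Q$ and all the $\varphi^{-1}(Q_{\le b})$ are Cohen-Macaulay, then so is $P$.

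\begin{theorem}\label{thm:CM}
If $\G$ is accessible, then $L^Q$ is Cohen-Macaulay over $\kk$ if and only if $Q$ is.
\end{theorem}

\begin{proof}
Choose a maximal chain $\hat0=g_0<\dots<g_r=\hat1$ of $L$ inside $\G\cup\{\hat0\}$. Then $a\mapsto(g_{\deg a})^a$ is a section of $w:L^Q\to Q$, and both maps are strictly order preserving. So the two posets have the same length, and the link of a chain of $Q$ is a retract of the link of its image. This proves necessity.

Suppose $Q$ is Cohen-Macaulay, with rank function $\ell$. This function is additive, and $E_b$ lies in cohomological degree $\ell(b)$ for all $b\in Q$. We claim that the same holds for $(W_g)_b$, and hence for $V_b$. For $\deg b<\rho(g)$ this follows by induction on $\rho(g)$ and the K\"unneth isomorphism. It then follows for all $b\in Q$, because $W_g$ is generated in degrees less than $\rho(g)$.

By Proposition~\ref{prop:intervals}, the claim applies also to the lattices $[x,\hat1]$. So for $b\in Q$ and $\alpha<\beta$ in $L^{[0,b]}$, the interval $(\alpha,\beta)$ has reduced homology only in dimension $\ell(w(\beta)-w(\alpha))-2$. Likewise $L^{[0,b]}_{>\alpha}$ has reduced homology only in dimension $\ell(b-w(\alpha))-1$. The cases in which these posets are empty show that covers raise $\ell$ by one and that maximal elements have total weight $b$. Thus $L^{[0,b]}$ is Cohen-Macaulay of length $\ell(b)$, and the fiber theorem applies to $w$.
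\end{proof}

Theorems~\ref{thm:EL}, \ref{thm:shell} and \ref{thm:CM}, with $Q=[0,m]$, give Theorem~\ref{thm:main}(2).

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
Theorems~\ref{thm:free} and \ref{thm:CM}, applied to $[\hat0,g]$, show that (1) implies (2) and (3). Suppose that $g\in\G$ covers no element of $\G\cup\{\hat0\}$. Then $\rho(g)\ge3$. Let $M$ be free on generators $a,a',b$ of degrees $1,1,\rho(g)-1$. No element of $[\hat0,g]^M$ has total weight $b$. Hence $(W_g)_b=0$, while $(W_g)_0$ and $E_b$ are nonzero, so (2) fails.

Let $Q=[0,a+b]\cup[0,a'+b]$. The order complex of $Q\setminus\{0\}$ is a path, so $Q$ is Cohen-Macaulay. But $[\hat0,g]^Q\setminus\{\hat0\}$ is one-dimensional and has two components, with maxima $g^{a+b}$ and $g^{a'+b}$. So (3) fails.
\end{proof}

\begin{remark}
For building sets that are accessible but not saturated, we obtain Cohen-Macaulayness and all Betti numbers. We do not know whether the shellability results and the wedge decomposition extend to them.
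\end{remark}

\section{Connection with multibracketed free Lie algebras}\label{sec:lie}

\subsection{Brackets indexed by $E$}

\begin{definition}
An \emph{$E$-bracket algebra} is a cohomologically graded vector space with a graded symmetric multilinear operation $[x_1,\dots,x_n]_e$ for each $n\ge1$ and $e\in E$. This operation is linear in $e$, has cohomological degree $|e|$, and vanishes for homogeneous $e$ of degree other than $n-1$. We require $[x]_1=x$ and
\begin{equation}\label{eq:jacobi}
[x_1,\dots,x_n]_{ee'}=\sum_{\{B_1,\dots,B_k\}\in\Pi_n}\ \sum\pm\big[[x_{B_1}]_{e_{(1)}},\dots,[x_{B_k}]_{e_{(k)}}\big]_{e'}.
\end{equation}
Here $x_B$ lists the $x_i$ with $i\in B$, and $\sum e_{(1)}\otimes\dots\otimes e_{(k)}$ is the iterated coproduct of $e$. The sign is the Koszul sign for rearranging the symbols $x_i$ and $e_{(j)}$ into the order shown. By cocommutativity, the inner sum does not depend on the numbering of the blocks.
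\end{definition}

Let $\lie_M(n)$ be the multilinear component of the free $E$-bracket algebra on generators $x_1,\dots,x_n$ of cohomological degree $0$. It is an $\sym_n$-module, graded by weight and by cohomological degree.

\begin{remark}\label{rem:free}
If $M$ is free on $k$ generators, then $E$ is the exterior algebra on primitive classes $\xi_1,\dots,\xi_k$ of cohomological degree $1$. By \eqref{eq:jacobi}, the brackets indexed by the $\xi_i$ determine all the others. The relations $\xi_i^2=0$ and $\xi_i\xi_j+\xi_j\xi_i=0$ give their Jacobi and mixed Jacobi identities.

Conversely, these identities say that the associated coderivations of the symmetric coalgebra square to zero and anticommute. They therefore define an action of $E$ compatible with the coproducts, and $[x_1,\dots,x_n]_e=(x_1\cdots x_n)e$ satisfies \eqref{eq:jacobi}. Shifting the grading by one makes the brackets skew-symmetric and twists the multilinear component by the sign representation. So we recover the algebras of \cite{GW,Go,HW}.
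\end{remark}

\subsection{A spanning set}
Fix a homogeneous basis of $E$. A \emph{decorated tree} is an increasing plane tree on $[n]$ in which each run $R$ carries a basis element of degree $|R|$. If the children of node $i$ form runs $R_1,\dots,R_l$, decorated by $e_1,\dots,e_l$, define recursively
\begin{equation}\label{eq:monomial}
Y_i=\big[\cdots\big[[x_i,Y_{R_1}]_{e_1},Y_{R_2}\big]_{e_2}\cdots,Y_{R_l}\big]_{e_l}.
\end{equation}
We call $Y_1$ the \emph{monomial} of the decorated tree.

\begin{proposition}\label{prop:span}
The monomials of the decorated trees span $\lie_M(n)$.
\end{proposition}

\begin{proof}
Follow the brackets that enclose $x_1$. By symmetry, every multilinear bracketing has, up to sign, the form \eqref{eq:monomial} with $i=1$. Now the $Y_j$ are arbitrary bracketings indexed by their least letters, and the $R_s$ are nonempty sets, each listed in increasing order. If $\max R_s>\min R_{s+1}$ for all $s$, then the $R_s$ are the runs of the word $R_1\cdots R_l$, and we finish by induction on $n$.

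Otherwise, suppose $\max R_s<\min R_{s+1}$. Let $Z$ be the first argument of the bracket indexed by $e_s$. Apply \eqref{eq:jacobi} to $e_se_{s+1}$ and the arguments $Z,Y_{R_s},Y_{R_{s+1}}$. Our bracketing occurs with coefficient $\pm1$, and the other terms are of three kinds.
\begin{itemize}
\item A term with a nonsingleton block not containing $Z$ has fewer of the $Y_j$.
\item The left side has the same $Y_j$ and a smaller value of $l$.
\item Each remaining term splits $R_s\cup R_{s+1}$ in a different way, which increases the number of inversions of $R_1\cdots R_l$.
\end{itemize}
So this rewriting terminates.
\end{proof}

\subsection{The isomorphism}
Let $X=\bigoplus\HH([\hat0,B^a])$, summed over all nonempty $B\subseteq[n]$ and all $a$ of degree $|B|-1$. For classes $u_j\in\HH([\hat0,B_j^{a_j}])$ with disjoint $B_j$, and $e\in E_a$ of degree $k-1$, put
\begin{equation}\label{eq:bracket}
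[u_1,\dots,u_k]_e=(u_1\times\dots\times u_k)\cdot w^*e.
\end{equation}
Here $w^*e$ is taken on the interval from $\alpha=\{B_1^{a_1},\dots,B_k^{a_k}\}$ to the single block of weight $w(\alpha)+a$. The bracket is zero if the $B_j$ are not disjoint. The following result contains Theorem~\ref{thm:main}(3).

\begin{theorem}\label{thm:iso}
The brackets \eqref{eq:bracket} make $X$ an $E$-bracket algebra. Sending $x_i$ to $1\in\HH([\hat0,\{i\}^0])$ defines an isomorphism of graded $\sym_n$-modules
\[
\phi:\lie_M(n)\to\bigoplus_{\deg m=n-1}\HH([\hat0,[n]^m]).
\]
The monomials of the decorated trees form a basis of $\lie_M(n)$.
\end{theorem}

\begin{proof}
The brackets are graded symmetric because the K\"unneth map is. Let $e\in E_a$. By \eqref{eq:pull}, $w^*(ee')$ is the sum of the classes $w^*e\cdot w^*e'$ over the elements $\beta\ge\alpha$ of total weight $w(\alpha)+a$. Such a $\beta$ is given by a partition of the set of blocks of $\alpha$, together with a decomposition of $a$ into one summand of the proper degree for each part. The interval $[\alpha,\beta]$ is a product over the parts, and on it
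\[
w^*e=\sum w^*e_{(1)}\times w^*e_{(2)}\times\cdots,
\]
where we take the component of the coproduct given by the decomposition of $a$. Now \eqref{eq:inter} yields \eqref{eq:jacobi}. So $\phi$ is well defined, and it is clearly equivariant.

We prove surjectivity by induction on $n$. For $n\ge2$, Theorem~\ref{thm:free} shows that $W_{\hat1}$ is generated in degrees less than $n-1$. Hence $\HH([\hat0,[n]^m])$ is spanned by the classes $u\cdot w^*e$ with $u\in\HH([\hat0,\alpha])$, where $\alpha$ has at least two blocks. By the K\"unneth isomorphism, these are sums of brackets \eqref{eq:bracket} of classes on smaller sets. So $\phi$ is surjective.

By Theorem~\ref{thm:main}(1), the dimension of the target of $\phi$ is
\[
\sum_T\ \sum_{(m_0,\dots,m_l)}\dim E_{m_0}\cdots\dim E_{m_l},
\]
where $\deg m_i$ is the size of run $i$ of $T$. This is the number of decorated trees. By Proposition~\ref{prop:span}, $\phi$ is an isomorphism and the monomials form a basis.
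\end{proof}

\end{document}
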